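# Strictifying weak identity types by eliminating holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained, constructive proof of Bocquet's theorem that every category with families with weakly stable weak identity types is equivalent to one with strictly stable weak identity types. We use a syntax in which every subterm carries its type. To construct a generic context, we replace the parameters of an expression by holes, eliminate holes until the expression is well typed, and read the context off the result.

## 1. The theorem

We use categories with families (CwFs) and strict morphisms. We write $X.A$ for context extension, $\gamma^+:Y.A[\gamma]\to X.A$ for the extension of $\gamma:Y\to X$, and $B[a]$ or $P[a,r]$ for substitution into the last variables. The metatheory is constructive. In particular, we do not assume that equality in a CwF is decidable.

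The following definitions are those of [1].

A CwF has **weakly stable weak identity types** if it has the following data, with no compatibility with substitution required.

* For each $X$, $A\in\mathrm{Ty}(X)$ and $a\in\mathrm{Tm}(X,A)$, there are a type $\mathrm{Id}_{X,A,a}$ over $X.A$ and a term $\mathrm{refl}$ of $\mathrm{Id}_{X,A,a}[a]$.
* Given also $\gamma:Y\to X$, a type $P$ over $Y.A[\gamma].\mathrm{Id}_{X,A,a}[\gamma^+]$, and a term $d$ of $Q=P[a[\gamma],\mathrm{refl}[\gamma]]$, there are a term $J$ of $P$ and a term of $\mathrm{Id}_{Y,Q,d}\big[J[a[\gamma],\mathrm{refl}[\gamma]]\big]$.

It has **stable weak identity types** if it has operations
$$\mathrm{Id}(A,a,b),\qquad \mathrm{refl}(A,a):\mathrm{Id}(A,a,a),\qquad J(A,a,P,d,b,q):P[b,q],$$
$$J_\beta(A,a,P,d):\mathrm{Id}\big(P[a,\mathrm{refl}],\,J(A,a,P,d,a,\mathrm{refl}),\,d\big)$$
that commute with substitution. Here $P$ depends on $y:A$ and $p:\mathrm{Id}(A,a,y)$, while $d:P[a,\mathrm{refl}]$ and $q:\mathrm{Id}(A,a,b)$.

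A morphism $F:\mathcal D\to\mathcal C$ is a **trivial fibration** if each type over $F\Gamma$ has a chosen preimage over $\Gamma$, and each term of $FA$ has a chosen preimage of type $A$. We call these preimages *lifts*.

The morphism **weakly preserves identity types** if each canonical map $\mathrm{Id}_{F\Gamma,FA,Fa}\to F(\mathrm{Id}(A,a,y))$, defined by elimination from $F(\mathrm{refl})$, is an equivalence over $F\Gamma.FA$. This means that it has a two-sided inverse up to identity types.

> **Theorem** (Bocquet [1, Theorem 3]). Let $\mathcal C$ be a CwF with weakly stable weak identity types. There are a CwF $\mathcal D$ with stable weak identity types and a trivial fibration $F:\mathcal D\to\mathcal C$ that weakly preserves identity types.

### Previous work

Hofmann [2] strictified models of extensional type theory. Lumsdaine and Warren [3] strictified weakly stable structure, assuming that the base category has finite products and certain dependent exponentials. Bocquet removed that assumption for weak structure. His is the only proof of the theorem that I know, though I have not been able to search the later literature.

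Bocquet replaces $\mathcal C$ by a free CwF and proves a normal form theorem for it. He then develops dependently typed unification, using instantiation and strengthening lemmas and a nested induction. Another induction, which calls unification, constructs most general generalizations, and a further induction proves them natural. Finally, he evaluates the weakly stable operations at these generalizations.

### What is new

I keep Bocquet's plan of evaluating at generic contexts in a free model. The new part is the construction of those contexts (Lemma 1), which replaces the development just described by one loop on untyped trees. Three things make this possible.

1. **Intermediate expressions may be ill typed.** No context has to be maintained, reordered or strengthened. A context is read off once, at the end.
2. **The input to the loop is invariant under substitution.** Naturality therefore needs no induction through the construction.
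3. **No universal property is needed.** We use neither most general unifiers nor familial representability.

The model is defined directly by its syntax, so it needs no normalization theorem. No result of [1] is assumed.

Several ingredients are classical. The step of the loop is Robinson's variable elimination [4]. Treating typing as a list of equations is familiar from type inference [5]. The syntax is an annotated form of Cartmell's [6], recovering contexts from annotated variables is as in [7], and partial interpretation is Streicher's technique [8].

## 2. Annotated syntax

Take a countably infinite supply of variables, and sets of type symbols $S$ and term symbols $f$ with finite arities. Define finite trees by
$$\text{bodies } u::=v\mid f(t_1,\dots,t_k),\qquad \text{terms } t::=(u:A),\qquad \text{types } A::=S(t_1,\dots,t_k).$$
We call $A$ the *annotation* of $u:A$. An *expression* is one of these trees or a finite list of them. Occurrences inside annotations count as occurrences.

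An *assignment* $\sigma$ sends finitely many variables to bodies. We write $e[\sigma]$ for literal simultaneous replacement, so that $(v:A)[\sigma]=(\sigma(v):A[\sigma])$.

A *declaration list* is a list of terms $(v_1:A_1,\dots,v_k:A_k)$ in which the $v_i$ are distinct variables and only $v_1,\dots,v_{i-1}$ occur in $A_i$. A *signature* gives each symbol $h$ of arity $k$ a declaration list $\partial h$ of length $k$. It also gives each term symbol $f$ a type $T_f$ in the variables of $\partial f$. The *templates* of the symbols are
$$\hat S=S(\partial S),\qquad \hat f=(f(\partial f):T_f).$$

A *node* is a type, or a term whose body is not a variable. If a node $e$ has head symbol $h$ and its arguments have bodies $u_1,\dots,u_k$, its **typing equation** is
$$e=\hat h[u_1/v_1,\dots,u_k/v_k],$$
where the $v_i$ are the variables of $\partial h$. Applying an assignment $\sigma$ to both sides gives the typing equation of $e[\sigma]$.

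A term, a type, or a list of these is **over** a declaration list $\Gamma$ if

* the typing equations of all its nodes hold, and
* each of its subterms $v:A$, with $v$ a variable, is an entry of $\Gamma$.

A **context** is a declaration list in which each $A_i$ is over the preceding entries. We identify a context with its renaming to the standard variables $v_1,v_2,\dots$. A **morphism** $\sigma:\Delta\to\Gamma$ is an assignment on the variables of $\Gamma$ such that the list $\Gamma[\sigma]$ is over $\Delta$.

If $e$ is over $\Gamma$, then $e[\sigma]$ is over $\Delta$. This follows by induction on $e$: entries of $\Gamma$ become entries of $\Gamma[\sigma]$, and typing equations are preserved.

Thus contexts form a category, with $(\sigma\tau)(v)=\sigma(v)[\tau]$, and the empty context is terminal. Let $\mathrm{Ty}(\Gamma)$ consist of the types over $\Gamma$, and $\mathrm{Tm}(\Gamma,A)$ of the terms over $\Gamma$ with annotation $A$. By definition, a morphism $\Delta\to(\Gamma,v:A)$ amounts to a morphism $\sigma:\Delta\to\Gamma$ and a term of $A[\sigma]$. So each signature determines a CwF $\mathcal D$.

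## 3. Generic motives

Fix a signature and a context split into two parts, $(\Omega,\Xi)$. Call the variables declared in $\Xi$ *bound*, and reserve their names. An expression is *plain* if it contains no bound variable.

A **motive** over $\Gamma$ consists of a morphism $\rho:\Gamma\to\Omega$ and a type $P$ over $(\Gamma,\Xi[\rho])$. We identify it with the list
$$m=(\Omega[\rho],\ \Xi[\rho],\ P),$$
which is over $(\Gamma,\Xi[\rho])$. For $\sigma:\Delta\to\Gamma$, the list $m[\sigma]$ is a motive over $\Delta$.

The annotation of a variable in $m$ is its declared type, and the annotation of $f(u_1:A_1,\dots,u_k:A_k)$ is $T_f[u_1/v_1,\dots,u_k/v_k]$. Hence:

> (†) In a motive, subterms with equal bodies have equal annotations, and a subterm with a plain body is plain.

**Lemma 1.** To each motive $m$ over $\Gamma$ one can assign a context $\Gamma^*$, a motive $m^*$ over $\Gamma^*$, and a morphism $\theta:\Gamma\to\Gamma^*$ with $m=m^*[\theta]$, in such a way that $m[\sigma]$ is assigned $(\Gamma^*,m^*,\theta\sigma)$ for every $\sigma:\Delta\to\Gamma$.

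*Proof.* **Cut holes.** Replace the maximal occurrences of plain bodies in $m$, from left to right, by distinct new variables $z_1,z_2,\dots$, called *holes*. Call the result the *skeleton* of $m$. Let $\alpha$ send each hole to the body it replaced.

An *approximation* is a list $n=(\omega,\xi,Q)$ with $n[\alpha]=m$, all of whose variables are holes or bound. The skeleton is an approximation. To an approximation $n$ attach the following finite list of equations, ordered by kind and then by position:

1. the typing equations of its nodes;
2. $A=A'$, for each pair of subterms $v:A$ and $v:A'$ with the same variable $v$;
3. $(\omega,\xi)=(\Omega,\Xi)[\rho_n]$, where $\rho_n$ sends the variables of $\Omega$ to the bodies of the entries of $\omega$.

Every hole in these equations occurs in $n$. Each equation becomes true on applying $\alpha$. For kinds 1 and 3 this is because $m$ is a motive, and for kind 2 it follows from (†).

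**Eliminate holes.** A *clash* in an equation is a position at which one side has a hole $z$ and the other has a body $u\ne z$. Since the two sides agree after applying $\alpha$, they have the same label at every common position where neither has a hole. So an equation without a clash is true. Searching for a clash requires comparing only variables, never symbols.

If there is a clash, take the first one, with $z$ on the left if both sides are holes, and replace $n$ by $n[u/z]$. Since $\alpha(z)=u[\alpha]$, this is again an approximation. The hole $z$ does not occur in $u$, as otherwise $\alpha(z)$ would be a proper subtree of itself. So the number of distinct holes has decreased.

Recompute the equations and repeat. The process stops at an approximation $m^*=(\omega^*,\xi^*,P^*)$ all of whose equations are true.

**Read off the context.** By the equations of kind 2, each hole $z$ of $m^*$ has a single annotation $A_z$. Let $\Gamma^*$ list the terms $z:A_z$ by increasing size, breaking ties by the index of $z$. Let $\theta$ be the restriction of $\alpha$ to these holes.

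Each $(z:A_z)[\alpha]$ is a subterm of $m$ with a plain body. By (†) it is plain, so it is over $\Gamma$, and $A_z$ is plain too. The variable subterms of $A_z$ are therefore smaller entries of $\Gamma^*$. With the equations of kind 1, this shows that $\Gamma^*$ is a context and that $\theta:\Gamma\to\Gamma^*$ is a morphism.

The list $\omega^*$ is plain because $\omega^*[\alpha]=\Omega[\rho]$ is, so it is over $\Gamma^*$. By equation 3, $\rho^*:=\rho_{m^*}$ is a morphism $\Gamma^*\to\Omega$ and $\xi^*=\Xi[\rho^*]$. By kinds 1 and 2, $P^*$ is over $(\Gamma^*,\xi^*)$. Thus $m^*$ is a motive over $\Gamma^*$, and $m^*[\theta]=m$.

**Naturality.** A morphism $\sigma:\Delta\to\Gamma$ changes $m$ only inside its maximal plain bodies, and leaves them plain. So $m[\sigma]$ has the same skeleton as $m$, with $\alpha(z)$ replaced by $\alpha(z)[\sigma]$. We computed $m^*$ and $\Gamma^*$ from the skeleton alone, using $\alpha$ only to justify the steps. They are therefore unchanged, and $\theta$ becomes $\theta\sigma$. ∎

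**Example** (adapted from [1]). Take type symbols $N$ and $Y(x:N)$, and term symbols
$$f(x):N,\qquad g(x,\,y:Y(x)):N,\qquad h(x,\,y:Y(x)):Y(f(x)),$$
where we omit inner annotations $N$. Let $\Omega=(x:N)$ and $\Xi=(y:Y(x))$. For any plain $a$ of type $N$, the motive
$$\big(a,\ \ y:Y(a),\ \ Y(g(f(a),\ h(a,\,y:Y(a)):Y(f(a))))\big)$$
has skeleton
$$\big(z_1,\ \ y:Y(z_2),\ \ Y(g(z_3,\ h(z_4,\,y:Y(z_5)):Y(z_6)))\big).$$
The loop merges $z_1,z_2,z_4,z_5$ into one hole $z$ and replaces $z_3,z_6$ by $f(z)$. So $\Gamma^*=(z:N)$, whatever $a$ was.

## 4. The trivial fibration

We now choose the signature. A *closed telescope* of $\mathcal C$ is an iterated extension $V=\diamond.B_1.\cdots.B_k$ of the terminal object. We identify a morphism $X\to V$ with its list of $k$ components, each a term over $X$ together with its type.

Suppose that each symbol $h$ of arity $k$ comes with a closed telescope $V_h$ of length $k$ and, according to its kind, a type or term $h^{\mathcal C}$ over $V_h$. An *environment* $\eta$ assigns terms over an object $X$ of $\mathcal C$ to variables. Define a partial value $|e|_\eta$ by recursion:
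$$\begin{aligned}
|v|_\eta&=\eta(v),\\
|h(\vec t\,)|_\eta&=h^{\mathcal C}\big[\,|\vec t\,|_\eta\big]&&\text{if }|\vec t\,|_\eta\text{ is a morphism }X\to V_h,\\
|u:A|_\eta&=|u|_\eta&&\text{if this term has type }|A|_\eta.
\end{aligned}$$
Lists are evaluated entrywise, and each clause requires all the values it mentions to be defined. Induction on $e$ gives two facts.

**(a)** If $|e|_\eta$ is defined and $g:Y\to X$, then $|e|_{\eta[g]}=|e|_\eta[g]$.

**(b)** Let $\sigma$ assign bodies to all variables of $e$, and suppose that each $\eta'(v)=|\sigma(v)|_\eta$ is defined. Then $|e[\sigma]|_\eta$ is defined if and only if $|e|_{\eta'}$ is, and in that case they are equal.

Call the signature *sound* if $|\hat h|_\eta$ is defined whenever $|\partial h|_\eta$ is.

**Lemma 2.** A sound signature determines a CwF morphism $F:\mathcal D\to\mathcal C$, sending contexts to closed telescopes, with the following property.

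**(c)** For an environment $\eta$ on the variables of $\Gamma$, the value $|\Gamma|_\eta$ is defined if and only if $\eta$ is a morphism $X\to F\Gamma$. In that case $|e|_\eta=(Fe)[\eta]$ for every $e$ over $\Gamma$.

*Proof.* We first show that if $|\Gamma|_\eta$ is defined, then so is $|e|_\eta$ for every $e$ over $\Gamma$. Use induction on $e$. For an entry of $\Gamma$ this is the hypothesis. A node has the form $\hat h[\sigma]$, and its argument list $\partial h[\sigma]$ has a value by induction. Then $|\partial h|_{\eta'}$ is defined by (b), $|\hat h|_{\eta'}$ by soundness, and $|\hat h[\sigma]|_\eta$ by (b) again.

Now define $F$, and prove (c), by induction on the length of $\Gamma$:
$$F()=\diamond,\qquad Fe=|e|_{\mathrm{id}_{F\Gamma}},\qquad F(\Gamma,v:A)=F\Gamma.FA.$$
The second part of (c) follows from the first and (a). The first part passes to $(\Gamma,v:A)$ because this list has a value at $(\eta,b)$ exactly when $\eta$ is a morphism to $F\Gamma$ and $b$ has type $(FA)[\eta]$.

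For $\sigma:\Delta\to\Gamma$, let $F\sigma$ be the list $F(\Gamma[\sigma])$. By (b) and (c), it is a morphism $F\Delta\to F\Gamma$ and $F(e[\sigma])=(Fe)[F\sigma]$. Applied to lists, this equation shows that $F$ preserves composition. Identities, projections and last variables are preserved because $|v|_\eta=\eta(v)$. ∎

Start with the empty signature $\Sigma_0$. Given a sound signature $\Sigma_i$, form $\Sigma_{i+1}$ by adding the following new symbols for each $\Sigma_i$-context $\Gamma$:

* for each $B\in\mathrm{Ty}(F\Gamma)$, a type symbol $S$ with $S^{\mathcal C}=B$;
* for each $\Sigma_i$-type $A$ over $\Gamma$ and each $b\in\mathrm{Tm}(F\Gamma,FA)$, a term symbol $f$ with $T_f=A$ and $f^{\mathcal C}=b$.

In both cases put $\partial h=\Gamma$ and $V_h=F\Gamma$. Old expressions keep their values, and $\Sigma_{i+1}$ is sound by (c). The new templates are over $\Gamma$ and satisfy $F\hat S=B$ and $F\hat f=b$.

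From now on, let $F:\mathcal D\to\mathcal C$ come from the sound signature $\bigcup_i\Sigma_i$. A context, together with a type over it if one is given, contains finitely many symbols and so appears at a first stage. The templates added at the next stage provide the chosen lifts. Thus **$F$ is a trivial fibration.**

## 5. Proof of the theorem

### Comparing identity types in $\mathcal C$

A *path family* at $a\in\mathrm{Tm}(X,A)$ is a pair
$$(I,r)=(\mathrm{Id}_{X_0,A_0,a_0}[\gamma^+],\ \mathrm{refl}[\gamma]),$$
where $\gamma:X\to X_0$, $A=A_0[\gamma]$ and $a=a_0[\gamma]$. By hypothesis, every path family has an eliminator. In particular it has *transport*: for any type $R$ over $X.A$, terms of $I[b]$ and $R[a]$ yield a term of $R[b]$.

Write $a\approx b$ when we have a term of $\mathrm{Id}_{X,A,a}[b]$. By transport in both directions, any other path family at $a$ defines the same relation. The next lemma is the standard uniqueness argument for identity types.

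**Lemma 3.** For path families $(I,r)$ and $(I',r')$ at $a$, the map $\varphi:I\to I'$ defined by elimination from $r'$ is an equivalence over $X.A$.

*Proof.* For a type $B$ over any object $Z$, let $E_B$ be the chosen identity type based at the last variable of $Z.B$. Given $g:Y\to Z$ and terms $b,c$ of $B[g]$, the family $E_B[g,b,-]$ is a path family at $b$. So $b\approx c$ if and only if $E_B[g,b,c]$ has a term.

Omit $g$ from the notation. Transport along $b\approx c$ in the families $E[-,b]$, $E[b',-]$ and $E[k(b),k(-)]$ shows, respectively, that $\approx$ is symmetric, transitive, and preserved by any map $k$ between types.

Define $\psi:I'\to I$ by elimination from $r$. The computation rules give
$$\psi(\varphi(r))\approx\psi(r')\approx r.$$
Hence the type $E_I[y,\psi(\varphi(p)),p]$, over $X.(y:A).(p:I)$, has a term at $(a,r)$. Elimination gives $\psi(\varphi(p))\approx p$. The other composite is treated symmetrically. ∎

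### Formation and reflexivity

For a type symbol $S$, put $\Omega_S=(\partial S,\ x:\hat S)$. By its typing equation, every type over $\Gamma$ is $\hat S[\tau]$ for a unique $S$ and a unique $\tau:\Gamma\to\partial S$. So pairs $(A,a)$ over $\Gamma$ correspond, bijectively and naturally in $\Gamma$, to pairs $(S,\ \rho:\Gamma\to\Omega_S)$.

Lift $\mathrm{Id}_{F\Omega_S,F\hat S,Fx}$ to a type $I_S$ over $(\Omega_S,y:\hat S)$, and lift its reflexivity term to a term $r_S$ of $I_S[x]$. Define
$$\mathrm{Id}(A,a,b)=I_S[\rho,b],\qquad \mathrm{refl}(A,a)=r_S[\rho].$$
These operations commute with substitution, since $\sigma$ leaves $S$ unchanged and replaces $\rho$ by $\rho\sigma$.

The pair $\big(F(\mathrm{Id}(A,a,y)),\,F(\mathrm{refl}(A,a))\big)$ is a path family at $Fa$, with $\gamma=F\rho$. By Lemma 3, **$F$ weakly preserves identity types.**

### Elimination and computation

Let $(A,a,P,d)$ be given over $\Gamma$, with $(A,a)$ corresponding to $(S,\rho)$. Then $(\rho,P)$ is a motive for
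$$\Omega=\Omega_S,\qquad \Xi=(y:\hat S,\ p:I_S).$$
Lemma 1 gives a motive $(\rho^*,P^*)$ over $\Gamma^*$ and a morphism $\theta:\Gamma\to\Gamma^*$. Put
$$Q=P^*\big[x[\rho^*],\,r_S[\rho^*]\big],\qquad \Theta=(\Gamma^*,\ w:Q).$$
Since $Q[\theta]=P[a,\mathrm{refl}(A,a)]$, we have a morphism $(\theta,d):\Gamma\to\Theta$. We leave weakenings implicit.

Apply the eliminator of $\mathrm{Id}_{F\Omega_S,F\hat S,Fx}$ to the morphism $F\rho^*:F\Theta\to F\Omega_S$, the type $FP^*$ and the term $Fw$. Lift the result to a term $j$ of $P^*$ over $(\Theta,\Xi[\rho^*])$, and put
$$j_0=j\big[x[\rho^*],\,r_S[\rho^*]\big].$$

The computation rule of $\mathcal C$ gives $Fw\approx Fj_0$. Transport $F(\mathrm{refl}(Q,w))$ along it, in the family $F(\mathrm{Id}(Q,w',w))$ over $F(\Theta,w':Q)$. Since $\mathrm{Id}$ is stable, the result is a term of $F(\mathrm{Id}(Q,j_0,w))$. Lift it to a term $\beta$ of $\mathrm{Id}(Q,j_0,w)$.

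Define
$$J(A,a,P,d,b,q)=j[\theta,d,b,q],\qquad J_\beta(A,a,P,d)=\beta[\theta,d].$$
These have the required types because $\mathrm{Id}$ is stable, $\rho^*\theta=\rho$, $P^*[\theta]=P$, and $j_0[\theta,d]=J(A,a,P,d,a,\mathrm{refl})$.

The terms $j$ and $\beta$ depend only on $(S,\Gamma^*,\rho^*,P^*)$. By Lemma 1, a substitution $\sigma$ leaves these data unchanged and replaces $\theta$ by $\theta\sigma$. So $J$ and $J_\beta$ commute with substitution, and **$\mathcal D$ has stable weak identity types.** This proves the theorem. ∎

## 6. Other type formers

Bocquet remarks, without a formal general statement, that the theorem extends to other weakly stable weak structures. The property of the replacement that he uses is that the presheaf of parameters of any rule (a *polynomial sort*) is a coproduct of representables. We did not need this property, but our $\mathcal D$ has it too.

In Lemma 1, every variable of $\Gamma^*$ occurs in $m^*$, so $\theta$ is the only morphism with $m=m^*[\theta]$. Together with naturality, this shows that the presheaf of motives is the coproduct of the representables $\mathcal D(-,\Gamma^*)$, indexed by the pairs $(\Gamma^*,m^*)$ that occur.

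The same holds if the last entry of a motive is a term of $B[\rho]$, for a fixed type $B$ over $(\Omega,\Xi)$. The only change to the proof is one more equation of kind 3, saying that the annotation of the last entry is $B[\rho_n]$.

A polynomial sort is a finite list of parameters. Each is a type, or a term of a specified type, over a telescope depending naturally on the earlier parameters. The empty list is represented by the empty context. Suppose that the earlier parameters form a coproduct of representables. Over each summand $\mathcal D(-,\Omega)$, the Yoneda lemma identifies the result of adding one parameter with one of the two presheaves just considered. The property follows by induction, so Bocquet's remark applies equally to the model constructed here.

## References

1. R. Bocquet, *Strictification of weakly stable type-theoretic structures using generic contexts*, TYPES 2021, LIPIcs 239, Article 2.
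2. M. Hofmann, *On the interpretation of type theory in locally cartesian closed categories*, CSL 1994.
3. P. LeF. Lumsdaine and M. A. Warren, *The local universes model: an overlooked coherence construction for dependent type theories*, ACM Trans. Comput. Logic 16 (2015).
4. J. A. Robinson, *A machine-oriented logic based on the resolution principle*, J. ACM 12 (1965).
5. M. Wand, *A simple algorithm and proof for type inference*, Fundamenta Informaticae 10 (1987).
6. J. Cartmell, *Generalised algebraic theories and contextual categories*, Ann. Pure Appl. Logic 32 (1986).
7. H. Geuvers, R. Krebbers, J. McKinna and F. Wiedijk, *Pure type systems without explicit contexts*, LFMTP 2010.
8. T. Streicher, *Semantics of Type Theory*, Birkhäuser, 1991.
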